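\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\nv}{\mathsf{v}}
\newcommand{\nE}{\mathsf{e}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\He}{\mathrm{He}}

\title{Likelihood ratio detection of two-component Gaussian mixtures\\ in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

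\begin{abstract}
We observe $n$ independent vectors in $\R^d$ and test the standard Gaussian density $\phi_d$ against the mixtures $(1-\eps)\phi_d+\eps\phi_d(\cdot-\mu)$ with $\|\mu\|\le M$. The null distribution and the power of the likelihood ratio test are determined under the only conditions $d\to\infty$ and $d/n\to0$. The statistic is equivalent to $m(M)d$ and is asymptotically normal with variance $v(M)d$. Both constants are explicit and differ from those of Wilks' theorem. They come from a spherical spin glass, which has a phase transition at $M=1$. The test attains the minimax separation rate. Its efficiency relative to the minimax test is at least $1/\sqrt{e(e-2)}\approx0.716$, with equality exactly at $M=1$, and tends to one as $M\to\infty$. The main tool is a central limit theorem for maxima of projection indices, obtained from symmetry rather than from a Gaussian approximation of the empirical process.
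\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent vectors in $\R^d$ with a common density $f$, and let $\phi_d$ be the standard Gaussian density. For a fixed $M>0$, we test
\begin{equation}\label{eq:pb}
H_0: f=\phi_d\qquad\text{against}\qquad H_1: f\in\F_2[M],
\end{equation}
where
\[
\F_2[M]=\big\{f_{(\eps,\mu)}=(1-\eps)\phi_d+\eps\phi_d(\cdot-\mu):\ \eps\in\,]0,1[,\ \|\mu\|\le M\big\}.
\]
Laurent, Marteau and Maugis-Rabusseau \cite{LMM} proved that the minimax separation rate for $\eps\|\mu\|$ is $d^{1/4}/\sqrt n$, and that a test based on the sample mean attains it. The classical procedure for such problems is a different one. It rejects $H_0$ for large values of the likelihood ratio statistic
\[
\Lambda_n=2\max_{\eps\in[0,1],\ \|\mu\|\le M}\ \sum_{i=1}^n\log\frac{f_{(\eps,\mu)}(X_i)}{\phi_d(X_i)} .
\]

The calibration of likelihood ratio tests for mixtures is an old problem, because the parameters are not identifiable under $H_0$. Wolfe \cite{Wolfe} proposed a chi-squared approximation for multivariate normal mixtures on the basis of simulations. Hartigan \cite{Hartigan} showed that the statistic diverges when the means are unbounded. For bounded means and fixed $d$, it converges to the squared supremum of a Gaussian process \cite{CL,DCG,LS,AGM09}; see \cite{KS,ZV} for more recent work. Aza\"is, Gassiat and Mercadier \cite{AGM06} found that the local power can be arbitrarily close to the level when the parameter set is large.

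In all these results the dimension is fixed, and the limit is not explicit enough to show how it depends on $d$. Limit laws in growing dimension are available for regular models, such as exponential families \cite{Portnoy} and logistic regression \cite{SCC}, where the log-likelihood is concave. We know of none for a mixture model. The following theorem summarizes our results for \eqref{eq:pb}. We write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{thm}\label{thm:main}
Fix $M>0$, and let $d\to\infty$ with $d/n\to0$. Let $m(M)>1$, $v(M)>0$ and $\eff(M)$ be the explicit constants in \eqref{eq:const}. Under $H_0$,
\[
\frac{\Lambda_n}{d}\xrightarrow{\ \P\ }m(M)\qquad\text{and}\qquad
\frac{\Lambda_n-\mathrm{med}(\Lambda_n)}{\sqrt d}\Longrightarrow\N\big(0,v(M)\big).
\]
If $n\eps^2\|\mu\|^2/\sqrt{2d}\to b\in[0,\infty]$ with $\|\mu\|\le M$, the power of the level-$\alpha$ likelihood ratio test tends to $\Phi(\eff(M)\,b-z_\alpha)$, whereas the minimax power tends to $\Phi(b-z_\alpha)$. Moreover
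\[
\frac1{\sqrt{e(e-2)}}\le\eff(M)<1,
\]
with equality only for $M=1$, and $\eff(M)\to1$ as $M\to0$ or $M\to\infty$.
\end{thm}

The statistic fluctuates on the scale $\sqrt d$, which is exactly the scale on which the minimax signal acts. The power therefore cannot be read from the first-order limit. Nor can the fluctuations be obtained by replacing the score process with its Gaussian limit in the whole range $d=o(n)$, since general coupling results such as \cite{CCK} require $d$ to be below a small power of $n$. We use that replacement only at first order. For the fluctuations, we use two features of the statistic: it is invariant under rotations and permutations, and its gradient with respect to the data matrix has rank one. Together with one scalar limit, they determine all its Hermite coefficients asymptotically.

Section~\ref{s:null} describes the null distribution of $\Lambda_n$ and of general projection indices. Section~\ref{s:power} treats the power, and Section~\ref{s:disc} discusses the scope of the results. The proofs are in Sections~\ref{s:p1} and~\ref{s:p2}. Appendix~\ref{s:A} solves the variational problem behind the constants, and Appendix~\ref{s:B} contains the empirical process bounds.

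Throughout, $\delta=\sqrt{d/n}$, and limits are taken as $d\to\infty$ and $\delta\to0$. Unless stated otherwise, $\P$ and $\E$ refer to $H_0$. We write $\Sp$ for the unit sphere of $\R^d$, $Z$ for a standard normal variable, and $\|h\|_\gamma=(\E h(Z)^2)^{1/2}$. The Hermite polynomials are $\He_p$, and $\id(x)=x$. Tensors carry the Euclidean norm of their entries. Constants $C$ do not depend on $n$ or $d$. Finally, $\bar X$ is the sample mean and
\[
S_n=\frac{n\|\bar X\|^2-d}{\sqrt{2d}} .
\]

\section{Null distributions}\label{s:null}

\subsection{The likelihood ratio statistic}

For $M\le1$, put $y=M^2$ and $w=\kappa=0$. For $M>1$, let $(y,w,\kappa)$ be the solution in $]0,\infty[^2\times]0,1[$ of
\begin{equation}\label{eq:sys}
y+w=M^2,\qquad y=\frac{w}{(1-\kappa)(e^w-1)},\qquad
\frac1w-\frac1{e^w-1}=\int_0^1\frac{(1-\kappa)s}{1-\kappa s}\,ds .
\end{equation}
Lemma~\ref{lem:explicit} shows that it exists, is unique, and satisfies $y<1$. Define
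\begin{equation}\label{eq:const}
\begin{gathered}
m(M)=\frac{e^y}{y(e^{M^2}-1)}\Big(y+\int_0^1\frac{w\,ds}{1-\kappa s}\Big)^2,\\
v(M)=2m(M)\,\frac{2e^y-2-ye^y}{e^{M^2}-1},\qquad
\eff(M)=\Big(\frac{ye^{-y}}{2e^y-2-ye^y}\Big)^{1/2}.
\end{gathered}
\end{equation}
Let $(\hat\eps,\hat\mu)$ be a maximum likelihood estimator, chosen as a measurable symmetric function of the observations.

\begin{thm}\label{thm:null}
Under $H_0$, we have $\Lambda_n/d\to m(M)$ in probability, and
\[
\Big(\frac{\Lambda_n-\mathrm{med}(\Lambda_n)}{\sqrt{v(M)d}},\ S_n\Big)\Longrightarrow
\N\left(0,\begin{pmatrix}1&\eff(M)\\ \eff(M)&1\end{pmatrix}\right).
\]
Moreover, in probability,
\[
\|\hat\mu\|\to M,\qquad \frac{\hat\eps}{\delta}\to\sqrt{\frac{m(M)}{e^{M^2}-1}},\qquad
\frac{\ip{\hat\mu,\bar X}}{\|\hat\mu\|\,\|\bar X\|}\to\frac{\sqrt{ye^{-y}}}{M}.
\]
\end{thm}

For $M\le1$, we have $m(M)=M^2/(1-e^{-M^2})$. The chi-squared values $m=1$ and $v=2$ are recovered only in the limit $M\to0$. The function $m$ is strictly increasing, so a calibration by $\chi^2_{d+1}$ has a type I error tending to one for every $M>0$. In the language of spin glasses, the two cases in the definition of $y$ are the replica symmetric phase and the phase with one step of replica symmetry breaking.

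\subsection{General projection indices}

For a function $\psi$ on $\R$ and $u\in\Sp$, put
\[
\M(\psi,u)=\frac1n\sum_{i=1}^n\psi(\ip{u,X_i}),\qquad
\G(\psi,u)=\frac{\M(\psi,u)-\E\psi(Z)}{\delta}.
\]
Maxima over $u$ of such averages are the indices of projection pursuit; see \cite{KT} for fixed $d$, and \cite{DF,BKN,HSS} for high dimension.

For an absolutely continuous $h$ with $\|h'\|_\gamma<\infty$, let
\[
h_p=\E[h(Z)\He_p(Z)]=\E[h'(Z)\He_{p-1}(Z)],\qquad \xi_h(q)=\sum_{p\ge1}\frac{h_p^2}{p!}\,q^p .
\]
Let $\mathcal H_h$ be the centred Gaussian field on $\Sp$ with covariance $\xi_h(\ip{u,u'})$, which is a spherical mixed $p$-spin Hamiltonian. Its ground state energy is
\[
\cP(h)=\lim_{d\to\infty}d^{-1/2}\,\E\max_{u\in\Sp}\mathcal H_h(u).
\]
By Lemma~\ref{lem:P}, this limit exists, and when $h_1\ne0$ there is a number $L(h)\ge0$ such that
\begin{equation}\label{eq:L}
\frac{d}{dt}\cP(h+t\,\id)\Big|_{t=0}=L(h)\,h_1 .
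\end{equation}
We put $L(h)=0$ when $h_1=0$.

To cover likelihoods, we let the index depend on $n$ and on a parameter. Let $\Theta$ be a compact metric space, and let $\Theta_n\subset\Theta$ be nonempty and compact. Let $(h_\theta)_{\theta\in\Theta}$ and $(\psi_{n,\theta})_{\theta\in\Theta_n}$ be functions on $\R$ which, with their derivatives, are jointly continuous in $(\theta,x)$. Assume that, for some $K\ge1$ and every $R>0$,
\begin{equation}\label{eq:H}
\begin{gathered}
|h_\theta'(x)|\le Ke^{K|x|},\qquad |\psi'_{n,\theta}(x)|\le K\min(e^{K|x|},\delta^{-1}),\\
\sup_{\theta\in\Theta_n,\ |x|\le R}|\psi'_{n,\theta}(x)-h_\theta'(x)|\to0 .
\end{gathered}
\end{equation}
Set
\[
F_n=\max_{\theta\in\Theta_n,\ u\in\Sp}\sqrt n\,\M(\psi_{n,\theta},u),
\]
and let $(\hat\theta,\hat u)$ be a maximizer that is a measurable symmetric function of the observations.

\begin{thm}\label{thm:gen}
Assume \eqref{eq:H}. Under $H_0$, the following hold.
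\begin{enumerate}
\item[(i)] $\sup_{\theta\in\Theta_n}\big|\max_{u}\G(\psi_{n,\theta},u)-\cP(h_\theta)\big|\to0$ in probability.
\item[(ii)] Suppose that $\hat\theta\to\theta_*$ in probability, and write $h=h_{\theta_*}$, $\xi=\xi_h$ and $L=L(h)$. The equation $q=L^2\xi'(q)$ has a smallest nonnegative solution $q_*$, and
\[
(F_n-\E F_n,\ S_n)\Longrightarrow\N\left(0,\begin{pmatrix}\sigma^2&Lh_1^2/\sqrt2\\ Lh_1^2/\sqrt2&1\end{pmatrix}\right),
\qquad \sigma^2=\xi(q_*)-\tfrac12q_*\xi'(q_*).
\]
If $h_1\ne0$, then also $\delta^{-1}\ip{\hat u,\bar X}\to Lh_1$ in probability.
\end{enumerate}
\end{thm}

When $\Theta$ is a point, the theorem applies to $\max_u n^{-1/2}\sum_ih(\ip{u,X_i})$ for every continuously differentiable Lipschitz function $h$. No concavity is assumed, and nothing is assumed about the local maxima. If $h_1=0$, as for even indices, then $\sigma^2=0$.

The closest earlier result is due to Chen and Sen \cite{CS}. They proved a central limit theorem for the maximum of the Gaussian field itself, for even mixtures in a deterministic external field, by means of disorder chaos. From spin glass theory we use only the formula for $\cP$ \cite{CS,JT}. The polynomial basis in our proof is of the type studied in \cite{JP,KMW}, and the role of trees in such bases is known for low-degree estimators \cite{MW}. The new step is the computation of the coefficients of a global maximum in this basis (Section~\ref{ss:coef}).

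\section{Power and efficiency}\label{s:power}

Let $c_{n,\alpha}$ be the $(1-\alpha)$-quantile of $\Lambda_n$ under $H_0$, and let $\Psi^{\mathrm{LR}}_\alpha=\un\{\Lambda_n>c_{n,\alpha}\}$. As in \cite{LMM}, let $\rho(\Psi,\F_2[M],\beta)$ be the infimum of the $\rho>0$ such that the test $\Psi$ has type II error at most $\beta$ whenever $f_{(\eps,\mu)}\in\F_2[M]$ and $\eps\|\mu\|\ge\rho$. Its infimum over level-$\alpha$ tests is $\underline\rho(\F_2[M],\alpha,\beta)$.

\begin{thm}\label{thm:power}
Let $f_{(\eps,\mu)}\in\F_2[M]$ vary with $n$ so that $b_n=n\eps^2\|\mu\|^2/\sqrt{2d}\to b\in[0,\infty]$. Then, for $\alpha\in\,]0,1[$,
\[
\P_{f_{(\eps,\mu)}}(\Psi^{\mathrm{LR}}_\alpha=1)\to\Phi\big(\eff(M)\,b-z_\alpha\big).
\]
For $\alpha,\beta>0$ with $\alpha+\beta<1$,
\[
\underline\rho(\F_2[M],\alpha,\beta)^2\sim(z_\alpha+z_\beta)\frac{\sqrt{2d}}{n},\qquad
\rho(\Psi^{\mathrm{LR}}_\alpha,\F_2[M],\beta)^2\sim\frac{z_\alpha+z_\beta}{\eff(M)}\,\frac{\sqrt{2d}}{n}.
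\]
The efficiency $\eff(M)$ has the properties listed in Theorem~\ref{thm:main}.
\end{thm}

The minimax constant serves as a benchmark. It is the familiar one for a Gaussian mean \cite{IS}, and the test based on $S_n$ attains it.

Thus the likelihood ratio test is never asymptotically minimax, but it needs at most $40\%$ more observations than the minimax test, whatever $M$ is. The loss is not monotone in $M$, in contrast with the degradation in fixed dimension \cite{AGM06}. For large $M$, the overfitting contributes a great deal to $\Lambda_n$, but this contribution is nearly deterministic, and the remaining fluctuations are mostly those of $S_n$.

\section{Discussion}\label{s:conclusion}\label{s:disc}

The condition $d=o(n)$ cannot be replaced by $d=O(n)$. Indeed $\Lambda_n\le2M\sqrt n\,\|\mathbf X\|_{\mathrm{op}}$, where $\mathbf X$ is the data matrix, so $\Lambda_n/d<1$ with high probability when $d/n$ is a large constant. When $d$ is proportional to $n$, the likelihood is the energy of a spherical perceptron, whose limiting free energy for bounded potentials is the subject of \cite{OA}. We do not know the fluctuations in that regime.

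Theorem~\ref{thm:null} does not give the median of $\Lambda_n$ to within $o(\sqrt d)$, so $m(M)d$ should not be used as the centring. Since $H_0$ is simple, the median and the quantiles can in principle be simulated. Our results concern the global maximum of the likelihood, and we make no claim about computing it. They are also not uniform in $M$. For large $M$ the variance $v(M)$ is very small, and we expect the limit to be relevant only in very high dimension.

Two natural extensions remain open: more than two components, and a reference distribution with unknown mean and covariance.

\section{Proof of Theorem~\ref{thm:gen}}\label{s:p1}

Write $[x]_R=\max(-R,\min(x,R))$.

\subsection{Proof of (i)}

Fix $R$ and $\eta>0$. Choose finitely many points $\theta_j$ such that every $\theta$ has an index $j$ with $|h'_\theta-h'_{\theta_j}|\le\eta$ on $[-R,R]$. The functions $k_j(x)=h_{\theta_j}([x]_R)$ are Lipschitz, so $\max_u\G(k_j,u)\to\cP(k_j)$ by Lemma~\ref{lem:lind}. For large $n$, the differences $\psi_{n,\theta}-k_j$ all belong to the class $\mathcal C_n(2K,R,2\eta)$ of Lemma~\ref{lem:equi}. By Lemma~\ref{lem:P},
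\[
|\cP(h_\theta)-\cP(k_j)|\le\eta+K\big(\E e^{2K|Z|}\un_{|Z|>R}\big)^{1/2}.
\]
Apply Lemma~\ref{lem:equi}, then let $\eta\to0$ and $R\to\infty$.

\subsection{The gradient}

We now assume that $\hat\theta\to\theta_*$, and write $F=F_n$. This is a Lipschitz function of the data. It is invariant under permutations of the $X_i$ and under a common orthogonal transformation. Wherever it is differentiable, its gradient is that of the function attaining the maximum. Hence, almost everywhere,
\begin{equation}\label{eq:grad}
\nabla_{X_i}F=n^{-1/2}D_i\,\hat u,\qquad D_i=\psi'_{n,\hat\theta}(\ip{\hat u,X_i}).
\end{equation}
We need two further facts.

\medskip
\noindent\textbf{(A)} \emph{For each $\eta>0$ there is a bounded Lipschitz function $\chi$ such that}
\[
\|\chi-h'\|_\gamma\le\eta,\qquad \limsup\ \E\,\frac1n\sum_i\big(D_i-\chi(\ip{\hat u,X_i})\big)^2\le\eta^2 .
\]
\emph{In particular, $\E\|\nabla F\|^2\le C$.}

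Take $\chi$ Lipschitz and uniformly within $\eta/4$ of $h'([\,\cdot\,]_R)$, with $R$ large. The terms with $|\ip{\hat u,X_i}|\le R$ are controlled by \eqref{eq:H} and $\hat\theta\to\theta_*$. In the other terms, for large $n$, both $|D_i|$ and $|h'([\ip{\hat u,X_i}]_R)|$ are at most $K\min(e^{K|\ip{\hat u,X_i}|},\delta^{-1})$. Their contribution is small by Lemma~\ref{lem:tail}(b).

\medskip
\noindent\textbf{(B)} \emph{Suppose that $h_1\ne0$. Let $I\subset\{1,\dots,n\}$ be deterministic with $|I|\ge n/C$, and let $\bar X_I$ be the mean of the corresponding observations. Then $\delta^{-1}\ip{\hat u,\bar X_I}\to Lh_1$ in $L^k$ for every $k<\infty$.}

Let $\omega_n=\delta^{-1}\ip{\hat u,\bar X}=\G(\id,\hat u)$. The direction $\hat u$ maximizes $\G(\psi_{n,\hat\theta},\cdot)$. Apply (i) to $\psi_{n,\theta}$ and to $\psi_{n,\theta}+t\,\id$, and use the continuity of $\cP$. For each fixed $t\in\R$, this gives
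\[
\cP(h)+t\,\omega_n\le\cP(h+t\,\id)+o_\P(1).
\]
Letting $t\to0$ from both sides, \eqref{eq:L} shows that $\omega_n\to Lh_1$ in probability.

The variables $\ip{\hat u,X_i}$ are exchangeable. The variance bound for sampling without replacement and Lemma~\ref{lem:tail}(a) give
\[
\delta^{-2}\,\E\ip{\hat u,\bar X_I-\bar X}^2\le\delta^{-2}|I|^{-1}\,\E\max_u\M(x^2,u)\le C/d .
\]
Finally, $\delta^{-1}\|\bar X_I\|$ has bounded moments of every order. This proves (B).

\subsection{Invariant polynomials}\label{ss:inv}

We use standard facts on Wiener chaos and Wick products \cite{Janson}. Let $H_p(x)=(-1)^p\nabla^p\phi_d(x)/\phi_d(x)$. The entries of this tensor are the Wick products of $p$ coordinates of $x$.

A \emph{graph} means a nonempty finite multigraph without isolated vertices, with loops allowed, up to isomorphism. A graph $A$ has $\nv$ vertices and $\nE$ edges, and $p_a$ is the number of half-edges at the vertex $a$. Let $\Aut(A)$ be the group of permutations of the half-edges that preserve their partitions into vertices and into edges.

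Given symmetric tensors $W_a\in(\R^d)^{\otimes p_a}$, let $\ip{A;W}$ be their contraction along $A$. That is, we give each edge an index in $\{1,\dots,d\}$, multiply the corresponding entries of the $W_a$, and sum over the indices. For an injection $\iota$ from the vertices to $\{1,\dots,n\}$, define
\[
P_{A,\iota}=\big\langle A;\,(H_{p_a}(X_{\iota(a)}))_a\big\rangle,\qquad
Z_A=n^{-\nv/2}d^{-\nE/2}\sum_\iota P_{A,\iota}.
\]
Thus $P_{A,\iota}$ is the Wick ordering of $\prod_{\{a,a'\}}\ip{X_{\iota(a)},X_{\iota(a')}}$, the product being over the edges. It belongs to the chaos of order $2\nE$.

Let $\Pi_k$ be the projection on the $k$th chaos. The polynomial $\Pi_kF$ has the symmetries of $F$, and so does its homogeneous part of degree $k$, of which it is the Wick ordering. By the first fundamental theorem for the orthogonal group \cite{Weyl}, that part is a polynomial in the $\ip{X_i,X_j}$. Averaging over permutations, we obtain
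\begin{equation}\label{eq:span}
\Pi_kF\in\mathrm{span}\{Z_A:\ 2\nE(A)=k\}\qquad(k\ge1).
\end{equation}

\begin{lem}\label{lem:wick}
For fixed graphs, $\E Z_AZ_B\to|\Aut(A)|\,\un_{A=B}$. The variables $Z_A$ with $A$ connected converge jointly to independent $\N(0,|\Aut(A)|)$ variables.
\end{lem}

\begin{proof}
Expand $\E\prod_kZ_{A_k}$ by Wick's formula. We obtain a sum over the perfect matchings of all half-edges in which no pair lies within one factor. A matching forces matched half-edges to carry the same observation label and the same coordinate index. It therefore partitions the vertices into classes, and likewise the edges. Every class has at least two members.

A vertex class has at most $n$ possible labels, and an edge class has $d$ possible indices. The normalization is $n^{-1/2}$ per vertex and $d^{-1/2}$ per edge. Hence a matching contributes $o(1)$ unless all its classes have exactly two members. Call such a matching \emph{tight}.

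A tight matching sends vertices to vertices and edges to edges, so it pairs the connected components isomorphically. Each tight matching contributes $1+o(1)$. With two factors, this gives the first claim. With connected factors, it gives the moments of independent Gaussian variables.
\end{proof}

\subsection{The coefficients of $F$}\label{ss:coef}

By permutation invariance, $c_n(A)=n^{\nv/2}d^{-\nE/2}\,\E[FP_{A,\iota}]$ does not depend on $\iota$, and $\E[FZ_A]=(1+o(1))\,c_n(A)$.

Choose disjoint sets $I_a\subset\{1,\dots,n\}$, one for each vertex, of a common size $N\ge n/C$. Put
\[
W_a=\frac{\sqrt n}{N}\sum_{i\in I_a}H_{p_a}(X_i).
\]
For every such choice, $c_n(A)=d^{-\nE/2}\,\E[F\ip{A;W}]$.

Now fix a vertex $a$ of degree $p$. Contract all the other tensors, leaving free the indices of the half-edges at $a$, and multiply by $d^{-\nE/2}$. A loop at $a$ contributes an identity matrix. The result is a tensor $T=T_{A,a}$ of order $p$, independent of $(X_i)_{i\in I_a}$, such that $c_n(A)=\E[F\ip{W_a,T}]$.

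\begin{lem}\label{lem:remove}
We have $\E\|T\|^2\le C$ and
\begin{equation}\label{eq:remove}
c_n(A)=h_p\,\E\ip{\hat u^{\otimes p},T}+o(1).
\end{equation}
If $a$ lies on a cycle, where loops and double edges count as cycles, then $c_n(A)\to0$.
\end{lem}

\begin{proof}
\emph{The norm of $T$.} Expand $\E\|T\|^2$ as in Lemma~\ref{lem:wick}, using two copies of $A$. The vertex $a$ and its half-edges take no part in the matching. Instead, the two copies of each edge at $a$ are placed in the same class. Every class again has at least two members, so $\E\|T\|^2\le C$.

\emph{Proof of \eqref{eq:remove}.} Let $V(x)\in\R^d$ be the contraction of $T$ with $H_{p-1}(x)$ in its last $p-1$ indices. Then $\int\|V\|^2\phi_d\le(p-1)!\,\|T\|^2$. Since $H_p\phi_d=-\nabla(H_{p-1}\phi_d)$, integration by parts in $X_i$ and \eqref{eq:grad} give
\[
c_n(A)=\E\,\frac1N\sum_{i\in I_a}D_i\,\ip{\hat u,V(X_i)} .
\]
By (A) and the Cauchy--Schwarz inequality, replacing $D_i$ with $\chi(\ip{\hat u,X_i})$ costs at most $C\eta+o(1)$. Next apply Lemma~\ref{lem:ulln} conditionally on the observations outside $I_a$. Uniformly in $u\in\Sp$, and with an error tending to zero in $L^1$, the average can be replaced by
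\[
\int\chi(\ip{u,x})\ip{u,V(x)}\phi_d(x)\,dx=\E[\chi(Z)\He_{p-1}(Z)]\ \ip{u^{\otimes p},T}.
\]
The first factor on the right is within $C\eta$ of $h_p$. Take $u=\hat u$ and let $\eta\to0$.

\emph{Cycles.} Let the first two indices of $T$ correspond to the two half-edges of the cycle at $a$. View $T$ as a $d\times d^{p-1}$ matrix $\mathsf T$ whose rows are given by the first index. Then
\[
|\ip{u^{\otimes p},T}|^4\le\mathrm{tr}\big((\mathsf T\mathsf T^\top)^2\big)\qquad\text{for all }u\in\Sp .
\]
The expected trace has a Wick expansion with four copies of $A$. The first index is shared by copies 1 and 2, and by copies 3 and 4. The other indices are shared by copies 2 and 3, and by copies 4 and 1. All classes have at least two members, so it suffices to show that no matching is tight.

If the cycle is a loop, its four copies lie in one class. Otherwise write the cycle as $a,a_1,\dots,a_\ell,a$, and suppose that the matching is tight. The edge $aa_1$ of copy 1 is paired with the same edge of copy 2. Its half-edge at $a_1$ must therefore be matched into copy 2, so the vertex $a_1$ of copy 1 is paired with a vertex of copy 2. All edges at that vertex are then paired into copy 2. Continuing along the cycle, so are $a_2,\dots,a_\ell$ and the edge $a_\ell a$. But this last edge is paired with copy 4, a contradiction. Hence the expected trace tends to zero, and \eqref{eq:remove} gives $c_n(A)\to0$.
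\end{proof}

\begin{lem}\label{lem:trees}
For every graph $A$, we have $c_n(A)\to\lambda(A)$, where
\[
\lambda(A)=L^{\nE}\prod_ah_{p_a}\ \text{ if $A$ is a tree},\qquad \lambda(A)=0\ \text{ otherwise}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:remove}, we may assume that $A$ is a forest. If $h_1=0$, apply \eqref{eq:remove} at a leaf. So assume that $h_1\ne0$.

Suppose first that $A$ consists of disjoint edges, and let $\{a,a'\}$ be one of them. Then $T_{A,a}=Y\,\delta^{-1}\bar X_{I_{a'}}$, where the scalar $Y$ comes from the other edges and is bounded in $L^2$. By \eqref{eq:remove} and (B),
\[
c_n(A)=Lh_1^2\,\E Y+o(1).
\]
If there is only one edge, then $Y=1$. Otherwise $\E Y=0$. The claim holds in both cases.

In any other forest, some vertex $a$ of degree $p\ge2$ is adjacent to $p-1$ leaves $a_1,\dots,a_{p-1}$: take the second vertex of a longest path. Delete these leaves to obtain a forest $A'$. It has the same number of components, and $a$ is one of its leaves. Using the same sets of observations for both graphs, and up to the order of the indices,
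\[
T_{A,a}=\delta^{-1}\bar X_{I_{a_1}}\otimes\dots\otimes\delta^{-1}\bar X_{I_{a_{p-1}}}\otimes T_{A',a}.
\]
Apply \eqref{eq:remove} to both graphs. With (B) and $\E\|T_{A',a}\|^2\le C$, we obtain
\begin{align*}
c_n(A)&=h_p(Lh_1)^{p-1}\,\E\ip{\hat u,T_{A',a}}+o(1),\\
c_n(A')&=h_1\,\E\ip{\hat u,T_{A',a}}+o(1).
\end{align*}
Hence $c_n(A)=h_pL^{p-1}h_1^{p-2}c_n(A')+o(1)$. The numbers $\lambda(A)$ satisfy the same recursion, and induction on the number of edges completes the proof.
\end{proof}

\subsection{Proof of (ii)}

Fix an integer $J$. By \eqref{eq:span} and Lemmas~\ref{lem:wick} and~\ref{lem:trees},
\[
\sum_{k=1}^{2J}\Pi_kF=\sum_{A\text{ tree},\ \nE\le J}\frac{\lambda(A)}{|\Aut(A)|}\,Z_A+o_{L^2}(1).
\]
By (A), $\sum_kk\,\E(\Pi_kF)^2=\E\|\nabla F\|^2\le C$. Therefore the higher chaoses have total variance at most $C/J$, and
\begin{equation}\label{eq:bessel}
\sum_{A\text{ tree}}\nE(A)\,\frac{\lambda(A)^2}{|\Aut(A)|}<\infty .
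\end{equation}
If $A_0$ is the single edge, then $|\Aut(A_0)|=2$ and $S_n=Z_{A_0}/\sqrt2+o_{L^2}(1)$. Let $n\to\infty$ and then $J\to\infty$. Lemma~\ref{lem:wick} gives the stated Gaussian limit, with covariance $\lambda(A_0)/\sqrt2=Lh_1^2/\sqrt2$ and with variance
\[
\sigma^2=\sum_{A\text{ tree}}\frac{\lambda(A)^2}{|\Aut(A)|}.
\]

It remains to sum this series. If $L=0$, then $\sigma^2=q_*=0$, so assume that $L>0$. There are $(\nv-2)!/\prod_a(p_a-1)!$ labelled trees on $\nv$ vertices with degrees $(p_a)$. Hence $\sigma^2=\mathcal T(L^2)$, where
\[
\mathcal T(x)=\sum_{\nv\ge2}\frac{x^{\nv-1}}{\nv(\nv-1)}\,[q^{\nv-2}]\,\xi'(q)^{\nv}
\]
and $[q^k]$ extracts a coefficient. Let $Q(x)$ be the formal power series solving $Q=x\xi'(Q)$. Lagrange inversion gives $[x^\nv]Q^2=\frac2\nv[q^{\nv-2}]\xi'(q)^\nv$. It follows that
\[
\mathcal T'(x)=\frac{Q(x)^2}{2x^2},\qquad \mathcal T(x)=\xi(Q(x))-\frac{Q(x)^2}{2x},
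\]
where the second identity is checked by differentiation.

The series $Q$, $\xi$ and $\mathcal T$ have nonnegative coefficients, and \eqref{eq:bessel} shows that $Q(L^2)<\infty$. The iterates $Q_{k+1}=x\xi'(Q_k)$, started from $Q_0=0$, increase coefficientwise to $Q$. At $x=L^2$ they stay below every nonnegative solution of $q=L^2\xi'(q)$. Thus $Q(L^2)=q_*$, and $\sigma^2=\xi(q_*)-\frac12q_*\xi'(q_*)$. \hfill$\Box$

\section{Proof of Theorems~\ref{thm:null} and~\ref{thm:power}}\label{s:p2}

Put $\ell_r(x)=e^{rx-r^2/2}$. Define the normalized scores $s_r=(\ell_r-1)/\sqrt{e^{r^2}-1}$ for $r>0$, and $s_0=\id$. Their covariance functions are
\begin{equation}\label{eq:xi}
\xi_r(q):=\xi_{s_r}(q)=\frac{e^{r^2q}-1}{e^{r^2}-1},\qquad \xi_0(q)=q .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:null}}

Write $\mu=ru$ with $u\in\Sp$, and let $\tau=\eps\sqrt{e^{r^2}-1}/\delta$. Then
\[
\log\frac{f_{(\eps,\mu)}}{\phi_d}(X_i)=\delta\,\psi_{n,(\tau,r)}(\ip{u,X_i}),\qquad
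\psi_{n,(\tau,r)}=\delta^{-1}\log(1+\tau\delta s_r).
\]
Let $\tau_*=\cP(s_M)$, so that $\tau_*^2=m(M)$ by Lemma~\ref{lem:explicit}. Take
\[
\Theta=[0,3\tau_*]\times[0,M],\qquad \Theta_n=\big\{(\tau,r)\in\Theta:\ \tau\delta\le\sqrt{e^{r^2}-1}\big\},\qquad h_{(\tau,r)}=\tau s_r .
\]

We first check \eqref{eq:H}. We have $0<s_r'(x)\le e^{M|x|}$ and $|s_r(0)|\le1$. On $\Theta_n$, we also have $1+\tau\delta s_r=1-\eps+\eps\ell_r\ge\min(1,\ell_r)$ and $\eps r\le\tau\delta$. Therefore
\[
0\le\psi'_{n,(\tau,r)}(x)=\frac{\tau s_r'(x)}{1+\tau\delta s_r(x)}
=\frac{\eps r\,\ell_r(x)}{\delta\,(1-\eps+\eps\ell_r(x))}\le\min\big(\tau e^{M|x|},M/\delta\big),
\]
and \eqref{eq:H} follows.

For $z>-1$, we have $|\log(1+z)-z+z^2/2|\le|z|^3/\min(1,1+z)^3$. Since $\E s_r(Z)=0$ and $\E s_r(Z)^2=1$, this gives $\delta^{-1}\E\psi_{n,(\tau,r)}(Z)=-\tau^2/2+O(\delta)$ uniformly on $\Theta_n$. By Theorem~\ref{thm:gen}(i), uniformly on $\Theta_n$,
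\begin{equation}\label{eq:profile}
\frac1d\max_{u}\sum_i\log\frac{f_{(\eps,ru)}}{\phi_d}(X_i)=\tau\,\cP(s_r)-\frac{\tau^2}2+o_\P(1).
\end{equation}
By Lemma~\ref{lem:explicit}, $\cP(s_r)<\tau_*$ for $r<M$. The continuous limit in \eqref{eq:profile} thus has the unique maximizer $\theta_*=(\tau_*,M)$, which lies in $\Theta_n$ for large $n$. Hence $\hat\theta\to\theta_*$ and $F_n/\sqrt d\to m(M)/2$.

At $\tau=3\tau_*$, the limit in \eqref{eq:profile} is at most $-3\tau_*^2/2$. For fixed $(r,u)$, the log-likelihood ratio is concave in $\tau$ and vanishes at $\tau=0$. With probability tending to one, it is therefore negative for all admissible $\tau\ge3\tau_*$ and all $(r,u)$. On this event, $\Lambda_n=2\sqrt d\,F_n$, and we may take $(\hat\theta,\hat u)$ to be the maximum likelihood estimator. This proves the limits of $\Lambda_n/d$, $\|\hat\mu\|$ and $\hat\eps/\delta$.

Now apply Theorem~\ref{thm:gen}(ii) with $h=\tau_*s_M$. Then $\xi_h=\tau_*^2\xi_M$ and $L(h)=L(s_M)/\tau_*$. By Lemma~\ref{lem:explicit}, $q_*=y/M^2$ and $L(s_M)^2=q_*/\xi_M'(q_*)$. Substituting in \eqref{eq:xi} gives
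\[
\sigma^2=m(M)\,\frac{2e^y-2-ye^y}{2(e^{M^2}-1)},\qquad
L(h)h_1=\frac{\sqrt{ye^{-y}}}M,\qquad
L(h)h_1^2=\Big(\frac{m(M)\,ye^{-y}}{e^{M^2}-1}\Big)^{1/2}.
\]
The function $y\mapsto2e^y-2-ye^y$ vanishes at $0$ and has derivative $(1-y)e^y$, so $\sigma^2>0$. We find $4\sigma^2=v(M)$, and the limiting correlation is $L(h)h_1^2/(\sqrt2\,\sigma)=\eff(M)$. Since the limit is a nondegenerate centred Gaussian, the centring $2\sqrt d\,\E F_n$ may be replaced by the median. The limit of the cosine follows from $\|\bar X\|/\delta\to1$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:power}}

\emph{Finite $b$.} Let $\mathcal L$ be the likelihood ratio of the sample, averaged over a uniformly distributed direction of $\mu$. A rotation-invariant test $\Psi$ has power $\E[\mathcal L\Psi]$. Let $U$ be a coordinate of a uniform point of $\Sp$. Then
\[
\E\mathcal L^2=\E\big(1+\eps^2(e^{\|\mu\|^2U}-1)\big)^n\le\E\exp\big(b_n\sqrt{2d}\,(U+CU^2)\big)\to e^{b^2},
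\]
because $\sqrt d\,U$ is uniformly sub-Gaussian and converges in law to $Z$.

Under the alternative, $n\|\bar X\|^2$ is conditionally a chi-squared variable with noncentrality $B^2\|\mu\|^2/n$, where $B$ is binomial with parameters $(n,\eps)$. This noncentrality equals $(b+o_\P(1))\sqrt{2d}$. Indeed, $n\eps\to\infty$ if $b>0$, and its mean is $o(\sqrt d)$ if $b=0$. Hence $S_n\Rightarrow\N(b,1)$ under the alternative. For every bounded continuous $\chi$, expanding the square now gives
\begin{equation}\label{eq:LR}
\limsup\ \E\big(\mathcal L-\chi(S_n)\big)^2\le e^{b^2}-2\,\E[\chi(Z)\ell_b(Z)]+\E\chi(Z)^2=\|\ell_b-\chi\|_\gamma^2 .
\end{equation}
Let $\chi$ approach $\ell_b$, and use Theorem~\ref{thm:null}. With $(Z,Z')$ a pair of standard normal variables of correlation $\eff(M)$, we obtain
\[
\E[\mathcal L\,\Psi^{\mathrm{LR}}_\alpha]\to\E\big[\ell_b(Z)\un_{Z'>z_\alpha}\big]=\Phi\big(\eff(M)\,b-z_\alpha\big).
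\]

\emph{Infinite $b$.} Write $X_i=\eta_i+V_i\mu$, with $\eta_i$ standard Gaussian and $V_i$ Bernoulli. Let $\Lambda(t)$ be the statistic computed from the vectors $\eta_i+tV_i\mu$. It is convex in $t$, as a maximum of convex functions.

Fix $b'<\infty$ and $\alpha'<\alpha$, and put $t_n=\sqrt{b'/b_n}$, which is less than $1$ for large $n$. By the finite case, the event $\Lambda(0)\le c_{n,\alpha'}<\Lambda(t_n)$ has probability at least $\Phi(\eff(M)b'-z_{\alpha'})-\alpha'-o(1)$. On this event, convexity gives $\Lambda(1)\ge\Lambda(t_n)>c_{n,\alpha}$. Let $b'\to\infty$ and then $\alpha'\to0$.

\emph{Separation radii.} Every $b\in[0,\infty[$ is realized by some sequence of alternatives, and every sequence $(b_n)$ has a subsequence converging in $[0,\infty]$. The power formula therefore gives the radius of $\Psi_\alpha^{\mathrm{LR}}$. The statistic $S_n$ is also convex in the data, so the same arguments show that the test based on $S_n$ has limiting power $\Phi(b-z_\alpha)$.

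Conversely, let $b<\infty$ and $\lambda=\ell_b(z_\alpha)$. By \eqref{eq:LR}, every level-$\alpha$ test satisfies
\[
\E[\mathcal L\Psi]\le\E(\mathcal L-\lambda)_++\lambda\alpha\to\Phi(b-z_\alpha).
\]
Its power in the worst direction is at most this average. This gives the minimax power and $\underline\rho$.

\emph{Efficiency.} Let $g(y)=2e^y-2-ye^y$, so that $0<g(y)\le y$ on $]0,1]$ and $g(y)\sim y$ at $0$. For $0<y<1$,
\[
\frac d{dy}\log\frac{e^yg(y)}y=(1-y)\Big(\frac{e^y}{g(y)}-\frac1y\Big)>0 .
\]
As a function of $y\in\,]0,1]$, the efficiency thus decreases strictly from $1$ to $1/\sqrt{e(e-2)}$. By definition and by Lemma~\ref{lem:explicit}, $y=1$ only for $M=1$, and $y\to0$ as $M\to0$ or $M\to\infty$. \hfill$\Box$

\medskip
Theorem~\ref{thm:main} follows from Theorems~\ref{thm:null} and~\ref{thm:power} and Lemma~\ref{lem:explicit}.

\appendix

\section{The ground state energy}\label{s:A}

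We use the following result of Chen and Sen \cite[Theorem 1]{CS}; see also \cite{JT}. If $\xi=\xi_h$ satisfies $\xi(2)<\infty$, then $\cP(h)$ exists and
\begin{equation}\label{eq:CS}
\cP(h)=\inf_\zeta\cQ_\xi(\zeta),\qquad
2\cQ_\xi(\zeta)=\xi'(0)\zeta(0)+\int_0^1\xi''\zeta+\int_0^1\frac1\zeta .
\end{equation}
The infimum is over continuous, concave, nonincreasing functions $\zeta:[0,1]\to\,]0,\infty[$. In \cite{CS} the linear term is deterministic. This is equivalent to our setting by rotation invariance, and the present form appears in \cite[Section 2]{HS}.

\begin{lem}\label{lem:P}
The limit $\cP(h)$ exists whenever $\|h'\|_\gamma<\infty$. The functional $\cP$ is convex and positively homogeneous, and $|\cP(h)-\cP(k)|\le\|h'-k'\|_\gamma$. If $h_1\neq0$, then \eqref{eq:L} holds for some $L(h)\ge0$. If in addition \eqref{eq:CS} applies and has a minimizer $\zeta$, then $L(h)=\zeta(0)$.
\end{lem}

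\begin{proof}
Realize $\mathcal H_h(u)=\sum_ph_p\ip{G_p,u^{\otimes p}}/\sqrt{p!}$, with independent standard Gaussian tensors $G_p$. This is linear in $h$. Since $1-q^p\le p(1-q)$ on $[-1,1]$,
\[
\E\big(\mathcal H_h(u)-\mathcal H_h(u')\big)^2\le\xi_h'(1)\|u-u'\|^2=\|h'\|_\gamma^2\|u-u'\|^2 .
\]
The Sudakov--Fernique inequality gives $\E\max\mathcal H_h\le\|h'\|_\gamma\sqrt d$. The first two assertions follow, by polynomial approximation for the existence of the limit.

By \eqref{eq:CS} and the same approximation, $t\mapsto\cP(h+t\,\id)$ is a nondecreasing concave function of $(h_1+t)^2$. If $h_1\ne0$, there is therefore $L\ge0$ such that
\[
\cP(h+t\,\id)\le\cP(h)+\tfrac L2\big((h_1+t)^2-h_1^2\big)\qquad\text{for all }t .
\]
When a minimizer $\zeta$ exists, we can take $L=\zeta(0)$. The left side is convex in $t$, with equality at $t=0$. It is thus differentiable at $0$, with derivative $Lh_1$.
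\end{proof}

\begin{lem}\label{lem:explicit}
For $M>1$, the system \eqref{eq:sys} has a unique solution. It satisfies $y<1$, and $y\to0$ as $M\to\infty$. For every $M>0$, with $q_0=y/M^2$,
\[
\cP(s_M)^2=m(M),\qquad L(s_M)^2=q_0/\xi_M'(q_0),
\]
and $q_0$ is the smallest nonnegative solution of $q=L(s_M)^2\xi_M'(q)$. Moreover $\cP(s_r)<\cP(s_M)$ for $0\le r<M$. In particular, $m(M)>\cP(\id)^2=1$.
\end{lem}

\begin{proof}
\emph{Existence.} For $w>0$, the left side of the last equation in \eqref{eq:sys} lies in $]0,1/2[$. The right side decreases strictly from $1/2$ to $0$ as $\kappa$ runs through $]0,1[$. This defines continuous functions $\kappa(w)$ and $y(w)$, with $\kappa\to0$ and $y\to1$ as $w\to0$. Hence $w+y(w)$ takes every value in $]1,\infty[$.

Since $1-\kappa s\ge\sqrt{(1-\kappa)(1-s)}$, the right side of the last equation is at most $2\sqrt{1-\kappa}$. It follows that $y(w)=O(w^3e^{-w})$ as $w\to\infty$.

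\emph{A candidate.} Take any solution, or the stated values if $M\le1$. Put $\xi=\xi_M$ and $L^2=q_0/\xi'(q_0)$. Let $\zeta=L$ on $[0,q_0]$. If $M>1$, let $\zeta$ decrease linearly from $L$ to $(1-\kappa)L$ on $[q_0,1]$. Define
\[
G(q)=\xi'(q)-\int_0^q\zeta^{-2},\qquad \bar G(q)=\int_q^1G .
\]
We claim that $G(1)=0$, $\bar G\ge0$ and $\bar G(q_0)=0$.

Suppose that $M>1$. For $q=q_0+s(1-q_0)$ with $s\in[0,1]$,
\[
\frac{G(q)}{\xi'(q_0)}=e^{ws}-1-\frac wy\,\frac s{1-\kappa s}.
\]
This vanishes at $s=0$. The last two equations in \eqref{eq:sys} say that it vanishes at $s=1$ and has integral zero. It therefore has an interior zero, and its derivative has at least two zeros in $]0,1[$. The derivative has the sign of the strictly concave function $\log y+ws+2\log(1-\kappa s)$, so its signs are $-,+,-$. Consequently $y<1$, and $G$ is first negative and then positive on $]q_0,1[$. Thus $\bar G\ge0$ on $[q_0,1]$.

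For every $M$ and for $0\le q<q_0$,
\[
G(q)/\xi'(q_0)=e^{M^2q-y}-M^2q/y>0,
\]
because $ze^{-z}$ increases on $[0,1]$ and $y\le1$. Also $G(q_0)=0$. This proves the claim, and shows that $q_0$ is the smallest solution of $q=L^2\xi'(q)$.

\emph{Optimality.} For an admissible $\tilde\zeta$, write $-\tilde\zeta'(q)=\nu([0,q])$ almost everywhere, with $\nu$ a positive measure on $[0,1[$. Integration by parts gives
\[
\xi'(0)\tilde\zeta(0)+\int_0^1(\xi''-\zeta^{-2})\tilde\zeta=G(1)\tilde\zeta(1)+\int\bar G\,d\nu\ge0,
\]
with equality for $\tilde\zeta=\zeta$. Since $1/\tilde\zeta\ge2/\zeta-\tilde\zeta/\zeta^2$, we obtain $\cQ_\xi(\tilde\zeta)\ge\int_0^11/\zeta$, with equality exactly when $\tilde\zeta=\zeta$.

So $\zeta$ is the unique minimizer. It determines $q_0$ and $\kappa$, which proves uniqueness in \eqref{eq:sys}. As $y<1$, we have $w\to\infty$ and hence $y\to0$ when $M\to\infty$. Finally, $L(s_M)=L$ and $\cP(s_M)^2=(\int_0^11/\zeta)^2=m(M)$.

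\emph{Monotonicity.} Let $c\ge0$ be the absolute value of the slope of $\zeta$ on $[q_0,1]$, with $c=0$ if $M\le1$. Then
\[
2\cQ_{\xi_r}(\zeta)=\xi_r'(1)\zeta(1)+c\,\big(1-\xi_r(q_0)\big)+\int_0^1\frac1\zeta .
\]
The quantity $\xi_r'(1)=r^2/(1-e^{-r^2})$ increases strictly with $r$. The quantity $\xi_r(q_0)$ is nonincreasing in $r$. Indeed, $\xi_r$ is the generating function of a Poisson$(r^2)$ variable conditioned to be positive, and these laws increase stochastically. Hence $\cP(s_r)\le\cQ_{\xi_r}(\zeta)<\cQ_{\xi_M}(\zeta)=\cP(s_M)$ for $r<M$.
\end{proof}

\section{Empirical process bounds}\label{s:B}

Recall that $\mathbf X$ is the $n\times d$ data matrix. We use the fact that $\Sp$ has an $\eta$-net with at most $(3/\eta)^d$ points for $\eta\le1$.

\begin{lem}\label{lem:tail}
\begin{enumerate}
\item[(a)] For $t\ge0$, $\ \E\max_u\M\big((|x|-t)_+^2,u\big)\le3\delta^2+2e^{-t^2/2}$.
\item[(b)] For every $K>0$, $\ \lim_{R\to\infty}\limsup_n\E\sup_u\M\big(\min(e^{2K|x|},\delta^{-2})\un_{|x|>R},\,u\big)=0$.
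\end{enumerate}
\end{lem}

\begin{proof}
(a) Let
\[
Y=\max_u\big\|(|\mathbf Xu|-t)_+\big\|=\max_{u\in\Sp,\ \|z\|\le1}\big(\ip{z,\mathbf Xu}-t\|z\|_1\big).
\]
On this index set, $\|z\otimes u-z'\otimes u'\|^2\le\|z-z'\|^2+\|u-u'\|^2$. The Sudakov--Fernique inequality for processes with equal means gives
\[
\E Y\le\big(n\,\E(|Z|-t)_+^2\big)^{1/2}+\sqrt d\le\sqrt n\,e^{-t^2/4}+\sqrt d .
\]
Since $Y$ is $1$-Lipschitz in $\mathbf X$, its variance is at most $1$. This proves (a).

(b) Since $\un_{|x|>t}\le4t^{-2}(|x|-t/2)_+^2$, part (a) gives
\[
\E\sup_u\M(\un_{|x|>t},u)\le12\delta^2t^{-2}+8t^{-2}e^{-t^2/8}.
\]
With $g(t)=\min(e^{2Kt},\delta^{-2})$, write $g(|x|)\un_{|x|>R}=g(R)\un_{|x|>R}+\int_R^\infty\un_{|x|>t}\,dg(t)$. The first term of the bound contributes at most $12/R^2$, because $g\le\delta^{-2}$. The second contributes a quantity that tends to zero as $R\to\infty$, uniformly in $n$.
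\end{proof}

Let $\mathcal C_n(K,R,\eta)$ be the class of absolutely continuous functions $\psi$ such that $|\psi'(x)|\le K\min(e^{K|x|},\delta^{-1})$ almost everywhere and $|\psi'|\le\eta$ almost everywhere on $[-R,R]$.

\begin{lem}\label{lem:equi}
For an absolute constant $C$,
\[
\limsup_n\ \E\sup_{\psi\in\mathcal C_n(K,R,\eta),\ u\in\Sp}|\G(\psi,u)|\le C\eta+CK\int_R^\infty e^{Kt-t^2/8}\,dt .
\]
\end{lem}

\begin{proof}
We have $\G(\psi,u)=\int\psi'(t)\,\G(\un_{]t,\infty[},u)\,dt$. Half-spaces form a Vapnik--Chervonenkis class of dimension $d+1$. We use the local maximal inequality of \cite[Proposition 2.1]{GG}: if their indicators have variance at most $p\in\,]0,1]$, then
\[
\E\sup_u|\G(\un_{]t,\infty[},u)|\le C\big(\sqrt{p\log(e/p)}+\delta\log(e/p)\big).
\]
With $p=\max(e^{-t^2/2},\delta^2)$, this is at most $C(e^{-t^2/8}+\sqrt\delta)$.

Put $t_n=\log(1/\delta)/(4K)$. The integral over $|t|\le t_n$ is bounded as claimed, up to an error $O(\delta^{1/4})$. The integral over $|t|>t_n$ is at most
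\[
K\delta^{-2}\Big(\M\big((|x|-t_n)_+,u\big)+\E(|Z|-t_n)_+\Big).
\]
Now $(|x|-t_n)_+\le2t_n^{-1}(|x|-t_n/2)_+^2$. By Lemma~\ref{lem:tail}(a), the expected supremum of the last display is at most $CKt_n^{-1}(1+\delta^{-2}e^{-t_n^2/8})$, which tends to zero.
\end{proof}

\begin{lem}\label{lem:ulln}
Let $\chi$ be bounded and Lipschitz, let $n/C\le N\le n$, and let $V:\R^d\to\R^d$ be measurable. Put $g_u(x)=\chi(\ip{u,x})\ip{u,V(x)}$. Then, with $C'$ depending only on $\chi$ and $C$,
\[
\E\sup_{u\in\Sp}\Big|\frac1N\sum_{i=1}^Ng_u(X_i)-\E g_u(X_1)\Big|\le C'\delta\sqrt{\log(3/\delta)}\ \big(\E\|V(X_1)\|^2\big)^{1/2}.
\]
\end{lem}

\begin{proof}
Symmetrize with independent signs, condition on the data, and put $\|V\|_N^2=N^{-1}\sum_i\|V(X_i)\|^2$. The expected maximum over a $\delta$-net is at most $C'\|V\|_N\sqrt{d\log(3/\delta)/N}$. Moving from $u$ to the nearest point of the net costs at most $C'\delta(1+\|\mathbf X\|_{\mathrm{op}}/\sqrt N)\|V\|_N$. Take expectations, using Lemma~\ref{lem:tail}(a) with $t=0$.
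\end{proof}

The last lemma uses Lindeberg's method with a smoothed maximum, as in \cite{Chat}.

\begin{lem}\label{lem:lind}
If $h$ is Lipschitz, then $\max_u\G(h,u)\to\cP(h)$ in probability.
\end{lem}

\begin{proof}
The maximum is a $C/\sqrt d$-Lipschitz function of $\mathbf X$, so it suffices to treat its expectation. Put $Y_i(u)=h(\ip{u,X_i})-\E h(Z)$, so that $\G(h,u)=(nd)^{-1/2}\sum_iY_i(u)$. The $Y_i$ have the same covariance as $\mathcal H_h$.

Both $\sqrt d\,\G(h,\cdot)$ and $\mathcal H_h$ have sub-Gaussian increments at scale $C\|u-u'\|$. By Dudley's bound, restricting $\G(h,\cdot)$ and $d^{-1/2}\mathcal H_h$ to an $\eta$-net changes their expected maxima by at most $C\int_0^\eta\sqrt{\log(3/t)}\,dt$. On the net, replace the maximum by
\[
\Gamma(z)=(Bd)^{-1}\log\sum_ue^{Bdz_u},
\]
at a cost of at most $B^{-1}\log(3/\eta)$.

Now replace the $Y_i$, one at a time, by independent copies of $\mathcal H_h$. Let $Y$ be the summand being removed or inserted, and let $z$ be the normalized sum of the others. The first two derivatives of $t\mapsto\Gamma(z+t(nd)^{-1/2}Y)$ at $0$ have the same expectations in both cases. For $t\in[0,1]$, the third derivative is bounded in absolute value by
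\[
\frac{8(B\delta)^3}{Bd}\ \frac{\pi(|Y|^3e^{tB\delta Y})}{\pi(e^{tB\delta Y})}\le\frac{8B^2\delta^3}{d}\ \pi(|Y|^3e^{tB\delta Y})\,\pi(e^{-tB\delta Y}).
\]
Here $\pi$ is the probability measure on the net with weights proportional to $e^{Bdz_u}$. It is independent of $Y$, and the $Y(u)$ are uniformly sub-Gaussian. The last product therefore has bounded expectation once $B\delta\le1$.

The $n$ replacements cost at most $CnB^2\delta^3/d=CB^2\delta$. Let $n\to\infty$, then $B\to\infty$, and then $\eta\to0$.
\end{proof}

\end{document}
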